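# Exact Parton Decomposition of Nucleon Spin and Momentum in Rainbow-Ladder Truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the quark and gluon energy-momentum vertices of the Landau gauge Rainbow-Ladder truncation for an arbitrary interaction kernel. The Wilson line, the dressing gluons and the binding gluons are included to all orders of the truncation. For a nucleon that solves the three-body Faddeev equation, we prove that $\langle x\rangle_q+\langle x\rangle_g=1$ and $S_q+L_q+J_g=1/2$ exactly. The kernel that binds the nucleon fixes $\langle x\rangle_g$ and $J_g$ uniquely, so no gluon kernel has to be fitted. Two cases are solved in closed form. For a quark at 1-loop with any non-negative running coupling, $0<2J_g<\langle x\rangle_g$, and the Wilson line lowers $\langle x\rangle_q$ by between $\frac34\langle x\rangle_g$ and $2\langle x\rangle_g$. At $\langle x\rangle_g=0.233$ this is a correction of at least 18%, where about 7% had been estimated. In a weakly bound nucleon with a soft kernel, binding gluons supply all of $J_g$ at leading order.

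**Introduction:** Gluons carry a large part of the momentum and spin of the nucleon. Ji's decomposition [1] defines these parts through the energy-momentum tensor, and lattice QCD now evaluates them in the continuum limit, with total spin $0.507(43)(65)$ [2]. A continuum description should explain the gluon shares with the same dynamics that binds the quarks.

Tandy [3], extending Ref. [4], addressed this in the Rainbow-Ladder (RL) truncation of the Dyson-Schwinger equations. He found that gluons carry 24% of the spin at the model scale. That calculation used a separately fitted gluon kernel, a 1-loop estimate of the Wilson line, and a model nucleon amplitude. Binding gluons were estimated to be a 10% effect at most. The total spin was 0.478, or 0.507 with a pion cloud. The same ingredients were later applied to gravitational form factors [5].

Yao et al. [6] obtained total spin $1/2$ from a Faddeev amplitude, with the probe attached to quark lines. Their gluons arise only through evolution, which gives $2J_g=\langle x\rangle_g$ by construction. Ref. [7] is a recent quark-diquark study. For the pion, the coupling of the probe to the interaction itself has been included for a contact force [8] and, recently, for the dressing and binding gluons of RL [9,10]. A spinless target does not test the angular momentum sum rule, which depends on the vertices at first order in the momentum transfer. The Wilson line has been computed for a 1-loop quark with a massless or massive gluon [11].

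Here we give vertices that obey both nucleon sum rules exactly, with explicit gluons and the Wilson line, for any RL kernel. We borrow three methods: the gauging of bound state equations [12,13], the low-energy argument based on the gravitational Ward identity [14], and the Daleckii-Krein formula for varying a function of an operator [15]. All results are analytic. We do not solve the equations numerically for light quarks.

**Parton Angular Momenta from the Energy-Momentum Tensor:** We use Euclidean metric, with $(i\not{P}+M)u=0$, $\bar uu=1$, $C_F=4/3$ and $\int_q=\int d^4q/(2\pi)^4$. The nucleon momenta are $P=\bar P-Q/2$ and $P'=\bar P+Q/2$. For other momenta we write $p_\pm=p\pm Q/2$. For $n^2=n\cdot Q=0$ and $a=q,g$,

$$\langle P'|n_\mu n_\nu\Theta^a_{\mu\nu}|P\rangle=(n\cdot\bar P)\,\bar u'\Big[2J_a\,i\not{n}-B_a\frac{n\cdot\bar P}{M}\Big]u. \tag{1}$$

At $Q^2=0$, $J_a$ is the angular momentum and $\langle x\rangle_a=2J_a-B_a$ is the momentum fraction [1]. Between the spinors, the Gordon identity reads

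$$\not{n}\not{Q}\simeq 2\,(n\cdot\bar P-iM\not{n}). \tag{2}$$

The quark operator is $\Theta^q_{\mu\nu}=\bar q\gamma_{(\mu}\overleftrightarrow D_{\nu)}q$, with $\overleftrightarrow D=(\overrightarrow D-\overleftarrow D)/2$. The gluon field in $D$ is the entire contribution of the Wilson line to the second Mellin moment.

We generate matrix elements by adding $-\frac12\int h_{\mu\nu}e^{iQ\cdot x}\Theta_{\mu\nu}$ to the action, with $h$ symmetric. The first-order response is denoted by $\delta$.

**Dynamical Approach:** The RL interaction is $D_{\mu\nu}(q)=K(q^2)T_{\mu\nu}(q)$, where $T$ is the transverse projector. We take $K$ to be smooth and to contain the ultraviolet regulator. With $S_0^{-1}=Z_2(i\not{p}+m_0)$, the gap and Faddeev equations are

$$S^{-1}(p)=S_0^{-1}(p)+C_F\int_q\gamma_\mu S(p-q)\gamma_\nu D_{\mu\nu}(q), \tag{3}$$

$$W\Psi u=0,\qquad W=S_1^{-1}S_2^{-1}S_3^{-1}+\sum_{\rm cyc}V_{12}S_3^{-1},\qquad V_{12}=-\tfrac23\gamma^{(1)}_\mu D_{\mu\nu}\gamma^{(2)}_\nu. \tag{4}$$

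The source acts in three places. The derivative in $\Theta^q$ changes the bare propagator, and the Wilson line changes the quark-gluon vertex:

$$\delta S_0^{-1}=-\tfrac i2Z_2h_{\mu\nu}\gamma_\mu p_\nu,\qquad \delta\gamma_\mu=-\tfrac12h_{\mu\nu}\gamma_\nu. \tag{5}$$

The gluon operator changes the gluon line by $\delta D$, which is given in the next section. We label the three contributions $a=k,W,g$. The quark part is $k+W$.

Each contribution has a dressed vertex, which solves the linearized gap equation

$$\delta_aS^{-1}(p)=I_a-C_F\int_l\gamma_\mu S(l_+)\,\delta_aS^{-1}(l)\,S(l_-)\gamma_\nu D_{\mu\nu}(p-l). \tag{6}$$

The driving terms are $I_k=\delta S_0^{-1}$ and

$$I_W=C_F\int_q\big[\delta\gamma_\mu S(p_--q)\gamma_\nu+\gamma_\mu S(p_+-q)\delta\gamma_\nu\big]D_{\mu\nu}(q),$$

$$I_g=C_F\int_q\gamma_\mu S(p-q)\gamma_\nu\,\delta D_{\mu\nu}(q_+,q_-).$$

The residue of $\delta(W^{-1})$ at the two nucleon poles gives

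$$-\tfrac12h_{\mu\nu}\langle\Theta^a_{\mu\nu}\rangle=\bar u'\bar\Psi(P')\,\delta_aW\,\Psi(P)u, \tag{7}$$

$$\delta_aW=\sum_{\rm cyc}\Big[\delta_aS_1^{-1}\big(S_2^{-1}S_3^{-1}+V_{23}\big)+\delta_aV_{12}\,S_3^{-1}\Big]. \tag{8}$$

The normalization is $\bar u\bar\Psi(\partial W/\partial P_\mu)\Psi u=\bar u\,i\gamma_\mu u$. We call the two terms of Eq. (8) the dressing (D) and binding (B) parts.

We make the assumptions that underlie RL form factor calculations:

- (A1) Eq. (6) has a unique solution, so there is no meson pole at the $Q$ considered.
- (A2) The nucleon solution exists and can be continued in $P$ around the mass shell. The loop integrals converge and can be differentiated twice in $Q$.

The Landau projector does not obstruct (A2), since two derivatives produce at most an integrable $1/q^2$.

**Interaction Kernel for the Gluon Operator:** Let $s_\pm=q_\pm^2$, $K_\pm=K(s_\pm)$, $T_\pm=T(q_\pm)$ and $\Pi_\pm=1-T_\pm$. Write $f^{[1]}=[f(s_+)-f(s_-)]/(s_+-s_-)$ for a divided difference. We take

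$$\delta D=-K^{[1]}\mathcal F+(sK)^{[1]}\,T_+\tilde hT_-+K_+T_+\tilde h\,\Pi_-+K_-\Pi_+\tilde hT_-. \tag{9}$$

Here $\tilde h=h-\frac12{\rm tr}\,h$. With $\bar h=h-\frac14{\rm tr}\,h$, the vertex of the Maxwell stress tensor is

$$\mathcal F_{\mu\nu}=(q_+\bar hq_-)\delta_{\mu\nu}-(\bar hq_-)_\mu q_{+\nu}-q_{-\mu}(\bar hq_+)_\nu+(q_+\cdot q_-)\bar h_{\mu\nu}. \tag{10}$$

The first term of Eq. (9) has the field-strength structure used in Refs. [3–5]. The second is proportional to the running of $\alpha(s)=sK(s)/4\pi$. The last two come from varying the Landau gauge condition.

A coordinate change $\xi=\epsilon e^{iQ\cdot x}$ corresponds to the source $h_{\mu\nu}=i(Q_\mu\epsilon_\nu+\epsilon_\mu Q_\nu)$. It acts on gluon fields by $(\Lambda A)_\mu=\xi\cdot\partial A_\mu+A_\nu\partial_\mu\xi_\nu$. On quark fields it acts by the spinor Lie derivative

$$R=\tfrac12\{\xi_\mu,\partial_\mu\}+\tfrac18(\partial_\alpha\xi_\beta)[\gamma_\alpha,\gamma_\beta]\ \to\ i\epsilon\cdot p+\tfrac i8[\not{Q},\not{\epsilon}].$$

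For this source and any field $A$, the first Appendix proves

$$\delta D=\Lambda D+D\Lambda^T, \tag{11}$$

$$[R,S_0^{-1}]=\delta S_0^{-1},\qquad [R,\not{A}]=\gamma\cdot\Lambda A+\delta\gamma\cdot A. \tag{12}$$

The self-energy is $C_F\not{A}S\not{A}$ and the two-body kernel is $-\frac23\not{A}_1\not{A}_2$, with the two fields contracted to $D$. Commute either one with $R$. The $\delta\gamma$ terms of Eq. (12) produce the Wilson insertions, and by Eq. (11) the $\Lambda$ terms produce $\delta D$. Hence $[R,S^{-1}]$ solves Eq. (6) summed over $a$. By (A1),

$$\delta S^{-1}=[R,S^{-1}],\qquad \delta W=[R_1+R_2+R_3,W]. \tag{13}$$

Such identities fix a symmetric vertex through first order in $Q$, as the second Appendix shows. Writing $\delta S^{-1}=-\frac12h_{\mu\nu}\Gamma_{\mu\nu}$, the summed vertex is

$$\Gamma_{nn}=(n\cdot p)\,n\cdot\partial S^{-1}+\tfrac18\big\{[\not{Q},\not{n}],\,n\cdot\partial S^{-1}\big\}+O(Q^2). \tag{14}$$

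The first term is the Ward vertex of Ref. [3]. The second is needed for the spin.

At $Q=0$ and $h_{\mu\nu}=n_\mu n_\nu$, the transverse part of Eq. (9) is

$$-K'(s)\,(n\cdot q)^2\,T+K(s)\,(Tn)(Tn).$$

The form used in Ref. [3] is $K_g\mathcal F=K_g[(n\cdot q)^2T+s(Tn)(Tn)]$. Agreement requires $K_g=-K'=K/s$, which means that $\alpha$ is constant. So no choice of $K_g$ satisfies Eq. (11) when the coupling runs. For $K\propto1/(s+m_g^2)$, the missing term corresponds to the auxiliary-field contribution found in Ref. [11].

**Simple Case** ***i) A Quark at 1-loop with Any Kernel:*** Take an on-shell quark of mass $m$ as the target and work to first order in $K$. Define

$$s(y)=\frac{m^2y^2}{1-y},\qquad d\mu=\frac{C_F}{3\pi}\,\frac{\alpha(s(y))}{1-y}\,dy,\qquad 0<y<1.$$

This is the variable used for vacuum polarization insertions in $g-2$ [16]. The third Appendix gives

$$\langle x\rangle_g=\int d\mu\,(3+y^2-2y^3),\qquad 2J_g=\int d\mu\;y\,(9-8y+y^2),\qquad B_g=-3\int d\mu\,(1-y)^3. \tag{15}$$

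For constant $\alpha$ this reproduces $B_g=-C_F\alpha/3\pi$ [17]. The region $y\to1$ gives the known evolution coefficient $2C_F\alpha/3\pi$ for both $\langle x\rangle_g$ and $2J_g$.

Each weight in Eq. (15) has a fixed sign. For every nonzero $K\ge0$, therefore,

$$0<2J_g<\langle x\rangle_g. \tag{16}$$

The 1-loop values of Ref. [3], $2J_g=0.240$ and $\langle x\rangle_g=0.233$, have the opposite order. There the $O(Q)$ term of the vertex was omitted, and omitting it reverses the sign of $B_g$.

**Simple Case** ***ii) Sharp Bounds on the Wilson Line Effect:*** For the same target, $I_W$ gives

$$\langle x\rangle_W=2J_W=-\tfrac32\int d\mu\,(2-y)^2. \tag{17}$$

Combining Eqs. (15) and (17),

$$-\langle x\rangle_W-\tfrac34\langle x\rangle_g=\tfrac34\int d\mu\,(1-y)^2(5+2y),$$

$$2\langle x\rangle_g+\langle x\rangle_W=\tfrac12\int d\mu\;y\,(12+y-8y^2).$$

Both weights are positive. For every nonzero $K\ge0$ and every quark mass,

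$$\tfrac34\langle x\rangle_g<-\langle x\rangle_W<2\langle x\rangle_g. \tag{18}$$

The constants are optimal. They are approached when $\alpha$ is concentrated at $s\gg m^2$ and at $s\ll m^2$, respectively.

At $\langle x\rangle_g=0.233$ and $\langle x\rangle_q=0.767$, Eq. (18) gives $0.174<-\langle x\rangle_W<0.466$. The Wilson line then reduces the uncorrected Landau gauge quark fraction by 18% to 38%.

Ref. [3] found $-\langle x\rangle_W=0.054$ using two separately adjusted kernels. It attributed the larger effect in Ref. [11], where $-\langle x\rangle_W/\langle x\rangle_g=0.93$, to the bare coupling used there. Eq. (18) shows that at 1-loop no non-negative running coupling brings this ratio below $3/4$.

**Simple Case** ***iii) Binding Gluons in a Weakly Bound Nucleon:*** Let $K(s)=(v/\omega^2)\kappa(s/\omega^2)$, with $\kappa$ fixed and rapidly decreasing, and let $v=\omega/m\to0$. Quark momenta are of order $mv$ and energies of order $mv^2$. Eq. (4) becomes the Schrödinger equation with $M\simeq3m$ and pair potential

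$$V(r)=-\frac23\int\frac{d^3q}{(2\pi)^3}K(\mathbf q^2)\,e^{i\mathbf q\cdot\mathbf r}.$$

Assume that $V$ binds. The ground state is spatially symmetric and has zero orbital angular momentum. Let $E_k$ and $U$ be its kinetic and potential energies. Then $U<-E_k$, and the virial theorem gives $\sum_{i<j}\langle rV'\rangle=2E_k$. We work to order $v^2$.

For the momentum fraction, take the constant traceless source $h_{44}=\eta$, $h_{ij}=-\eta\delta_{ij}/3$. It shifts the mass by $\frac12\eta M\langle x\rangle_a$. Only $\delta D_{44}$ at $q_4=0$ contributes at this order, and Eq. (9) gives

$$\delta D_{44}=\eta\,(K+sK'/3).$$

Under Fourier transformation, $s\,d/ds\to-\frac12(3+r\,d/dr)$. The two Wilson vertices contribute $-\eta K$. Therefore

$$\langle x\rangle^B_g=\frac{U-\frac23E_k}{M},\qquad \langle x\rangle^B_W=-\frac{2U}{M}. \tag{19}$$

For the angular momentum, take $h_{4i}=h_{i4}=b_i$ with $\mathbf b=\boldsymbol\Omega\times\mathbf x$. It shifts the energy by $-i\boldsymbol\Omega\cdot\mathbf J_a$. Spin-independent terms average to zero in the ground state. The leading spin-dependent term joins the charge of quark $i$ to the spin current of quark $j$. That current enters as $\boldsymbol\gamma\to\mathbf a=\mathbf q_-\times\mathbf s_j/m$.

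For a plane wave $\mathbf b$, Eq. (9) gives, through first order in $Q$,

$$\delta D_{4k}a_k=K_-\,\mathbf b\cdot\mathbf a+K'\big[(\mathbf q\cdot\mathbf Q)(\mathbf b\cdot\mathbf a)+(\mathbf q\cdot\mathbf b)(\mathbf Q\cdot\mathbf a)\big].$$

The bracket is symmetric in $\mathbf b$ and $\mathbf Q$, so it drops out for a rotation. With positions measured from the center of mass, the first term gives

$$\mathbf J^B_g=\frac1m\sum_{i\ne j}\big\langle\mathbf r_i\times(\nabla_iV_{ij}\times\mathbf s_j)\big\rangle=-\frac2{3m}\sum_{i\ne j}\langle\mathbf s_j\rangle\,\langle\mathbf r_i\cdot\nabla_iV_{ij}\rangle.$$

Permutation symmetry and the virial theorem give $\langle\mathbf r_i\cdot\nabla_iV_{ij}\rangle=E_k/3$. Hence, for any shape of the kernel,

$$J_g^B=-\frac{2E_k}{3M}. \tag{20}$$

Pair terms of this kind are known for Coulomb fields in quark models [18].

The dressing parts follow from Eq. (15) with $y\simeq|q|/m$:

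$$\langle x\rangle_g^D=-\frac{3V(0)}M,\qquad J_g^D=O(v^3). \tag{21}$$

Binding gluons thus supply all of $J_g$ at leading order.

As a check, the traceless quark operator gives $\frac34M\langle x\rangle_q=(3m_0+E_k)-\frac14(3m_0-E_k)$, so $M\langle x\rangle_q=3m_0+\frac53E_k$. Adding the gluon terms of Eqs. (19) and (21) gives $3m_0-3V(0)+E_k+U$, which is $M$.

**Nucleon Matrix Element:** We now return to the relativistic equations at arbitrary coupling. Regard $\Psi(P)$ as a map from Dirac spinors to three-quark wave functions, and extend it covariantly off the mass shell. By Lorentz and parity invariance,

$$w(P)\equiv\bar\Psi W\Psi=i\not{P}\,w_1(P^2)+w_2(P^2).$$

Set $c=w_2'-Mw_1'$ at $P^2=-M^2$. The normalization condition becomes

$$w_1+2Mc=1. \tag{22}$$

Let $\mathcal R=R_1+R_2+R_3$, and let $R_N$ be $R$ acting on the nucleon spinor. Define

$$E=\mathcal R\Psi(P)-\Psi(P')R_N,\qquad \bar E=\bar\Psi(P')\mathcal R-R_N\bar\Psi(P).$$

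When $\xi$ is a translation or a rotation, $\mathcal R$ and $R_N$ are Poincaré generators, and $\Psi$ intertwines them. So $E$ and $\bar E$ vanish at $Q=0$, and their $O(Q)$ terms are symmetric in $Q$ and $\epsilon$. By the lemma of the second Appendix, there are symmetric tensors $X$ and $\bar X$ with $E=h\cdot X$ and $\bar E=h\cdot\bar X$ through order $Q^2$.

For an arbitrary source, define

$$t[h]=\bar\Psi(P')\,\delta W\,\Psi(P)-(h\cdot\bar X)\,W(P)\Psi(P)+\bar\Psi(P')W(P')\,(h\cdot X).$$

The last two terms vanish between on-shell spinors. Thus $\bar u't\,u$ is Eq. (7) summed over $a$. For a coordinate change, Eq. (13) gives

$$t=R_Nw(P)-w(P')R_N$$

through order $Q^2$, on or off the mass shell. This is the first identity of Eq. (13) with $S^{-1}$ replaced by $w$. So Eq. (14) applies, with

$$n\cdot\partial w=i\not{n}\,w_1+2(n\cdot\bar P)(i\not{\bar P}w_1'+w_2').$$

Between on-shell spinors, $i\not{\bar P}\to-M$ to this order, and $\{[\not{Q},\not{n}],\not{n}\}=0$. Using Eq. (2), we find through order $Q$

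$$\begin{aligned}\langle\Theta^{q+g}_{nn}\rangle&=(n\cdot\bar P)\,\bar u'\big[i\not{n}\,w_1+2c\,n\cdot\bar P-c\not{n}\not{Q}\big]u\\ &=(w_1+2Mc)\,(n\cdot\bar P)\,\bar u'\,i\not{n}\,u.\end{aligned} \tag{23}$$

**Rainbow-Ladder Results:** The following hold for any kernel under (A1) and (A2).

*Sum rules.* Eqs. (1), (22) and (23) give

$$\boxed{\ \langle x\rangle_q+\langle x\rangle_g=1,\qquad J_q+J_g=\tfrac12\ } \tag{24}$$

Each term comes from its own diagrams, and none is defined by subtraction. A pion cloud is not needed to close either sum rule.

*Conservation.* The commutator $[\mathcal R,W]$ vanishes between on-shell amplitudes. So $Q_\mu\langle\Theta^{q+g}_{\mu\nu}\rangle=0$ at finite $Q$ as well.

*Uniqueness.* Given Eq. (5), the Ward identity for $V_{12}$ is equivalent to Eq. (11). By the lemma, any other regular insertion that obeys it differs from Eq. (9) at $O(Q^2)$. Thus $K$ determines $\langle x\rangle_g$ and $J_g$, and also their dressing and binding parts.

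*Spin and orbital parts.* Consider the local rotation $O=\frac18\theta_{\alpha\beta}[\gamma_\alpha,\gamma_\beta]e^{iQ\cdot x}$, with $\theta$ antisymmetric. It satisfies

$$[O,\gamma_\mu]=\theta_{\alpha\mu}\gamma_\alpha,\qquad [O,S_0^{-1}]=Z_2\big(i\theta_{\alpha\mu}\gamma_\alpha p_\mu-\tfrac i2\{O,\not{Q}\}\big).$$

Insert these variations with $\delta D=0$. The argument for Eq. (13) gives $\delta W=[O_1+O_2+O_3,W]$, which vanishes on shell. Therefore

$$\langle\bar q\gamma_{[\alpha}\overleftrightarrow D_{\beta]}q\rangle=\tfrac i4Q_\rho\langle\bar q\gamma_{[\alpha}\gamma_\beta\gamma_{\rho]}q\rangle. \tag{25}$$

This is the QCD identity that relates the antisymmetric quark tensor to the axial current, and it implies $J_q=L_q+S_q$ [1,19]. Hence $S_q+L_q+J_g=1/2$ holds with $L_q$ computed from its own operator.

*The binding term.* Ref. [3] estimated the binding gluon from the momentum missed when the Ward vertex is placed on the quark lines. For a solution of Eq. (4), Eqs. (8), (14) and (24) give

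$$1-\langle x\rangle_{\rm Ward}=\langle x\rangle_g^B+\langle x\rangle_W^B. \tag{26}$$

The missing momentum therefore includes the Wilson gluon that ends on another quark. In the limit of Eq. (19) the sum is positive, as in Ref. [3], but $\langle x\rangle_g^B$ is negative and larger in magnitude. Light quarks are far from that limit. The example nevertheless shows that Eq. (26) alone does not determine even the sign of the binding gluon term.

*Scope.* These results are exact within the truncation.

- The gluon part represents everything absorbed into $K$, including sea quark loops and vertex dressing.
- It contains the gauge-fixing terms of Eq. (9). These drop out of the three simple cases but need not vanish in general, because RL is not gauge independent.
- The separate shares depend on the regulator scale, while Eq. (24) does not.
- Uniqueness does not extend to $O(Q^2)$ quantities such as the $D$-term.

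**Summary:** The insertions of Eqs. (5) and (9) give the RL nucleon a conserved energy-momentum tensor with explicit quark and gluon parts. The spin sum rule, satisfied to 1.4% in Ref. [3] with a fitted gluon kernel and a pion cloud, becomes exact with neither. The 1-loop Wilson line estimate is replaced by the sharp bounds of Eq. (18). The binding gluon contribution to the spin is defined by Eq. (8) and evaluated at weak binding in Eq. (20). Values for the physical proton require a numerical solution of Eq. (6) and a Faddeev amplitude, but no new parameter.

**Appendix: Ward Identities for the Elementary Lines:** In momentum space,

$$\Lambda_{\mu\nu}=i\epsilon\cdot q_-\delta_{\mu\nu}+iQ_\mu\epsilon_\nu,\qquad \Lambda^T_{\mu\nu}=-i\epsilon\cdot q_+\delta_{\mu\nu}+i\epsilon_\mu Q_\nu.$$

For a coordinate change,

$$\tilde h=\Lambda+\Lambda^T,\qquad \mathcal F=s_+T_+\Lambda+s_-\Lambda^TT_-.$$

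The first relation is immediate. With $\sigma=q_+\cdot q_-$, both sides of the second expand, in dyadic notation, to $i$ times

$$(s_+\epsilon\cdot q_--s_-\epsilon\cdot q_+)\,1-(\epsilon\cdot q_-)q_+q_++(\epsilon\cdot q_+)q_-q_-+(\sigma q_+-s_+q_-)\epsilon+\epsilon(s_-q_+-\sigma q_-).$$

Eq. (10) obeys $\mathcal F=T_+\mathcal FT_-$, so $T_+\Lambda\Pi_-=\Pi_+\Lambda^TT_-=0$. Also $(sK)^{[1]}=s_\pm K^{[1]}+K_\mp$. Eq. (9) then becomes

$$\begin{aligned}\delta D&=T_+(K_-\Lambda+K_+\Lambda^T)T_-+K_+T_+\Lambda^T\Pi_-+K_-\Pi_+\Lambda T_-\\&=K_-\Lambda T_-+K_+T_+\Lambda^T,\end{aligned}$$

which is Eq. (11).

For Eq. (12), use $[[\gamma_\alpha,\gamma_\beta],\gamma_\mu]=4(\gamma_\alpha\delta_{\beta\mu}-\gamma_\beta\delta_{\alpha\mu})$ and $\{[\not{Q},\not{\epsilon}],\not{Q}\}=0$. They give

$$R\,i\not{p}_--i\not{p}_+R=\tfrac12(\not{Q}\,\epsilon\cdot p+\not{\epsilon}\,Q\cdot p),$$

$$[R,\not{A}]=\xi\cdot\partial\not{A}+\tfrac12\gamma_\alpha(\partial_\alpha\xi_\mu-\partial_\mu\xi_\alpha)A_\mu.$$

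Comparison with Eq. (5) completes the proof.

**Appendix: Vertices through First Order in $Q$:** *Lemma.* Let $F_\nu=f_{\mu\nu}Q_\mu+f_{\nu;\mu\rho}Q_\mu Q_\rho$, with $f_{\mu\nu}=f_{\nu\mu}$ and $f_{\nu;\mu\rho}=f_{\nu;\rho\mu}$. There is exactly one symmetric $X_{\mu\nu}$ of degree at most one in $Q$ such that $Q_\mu X_{\mu\nu}=F_\nu$.

*Proof.* A solution is

$$X_{\mu\nu}=f_{\mu\nu}+(f_{\nu;\mu\rho}+f_{\mu;\nu\rho}-f_{\rho;\mu\nu})Q_\rho.$$

The difference of two solutions has no constant term. Its coefficient of $Q_\rho$ is symmetric in $\mu\nu$ and antisymmetric in $\mu\rho$, so it vanishes. ∎

Lorentz covariance gives $[[\not{Q},\not{\epsilon}],S^{-1}]=4(\epsilon\cdot p\,Q\cdot\partial-Q\cdot p\,\epsilon\cdot\partial)S^{-1}$. Through order $Q^2$, Eq. (13) then reads

$$Q_\mu\epsilon_\nu\Gamma_{\mu\nu}=\tfrac12(\epsilon\cdot p\,Q\cdot\partial+Q\cdot p\,\epsilon\cdot\partial)S^{-1}+\tfrac1{16}\{[\not{Q},\not{\epsilon}],Q\cdot\partial S^{-1}\}.$$

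The unique symmetric solution is $\Gamma_{\mu\nu}=p_{(\mu}\partial_{\nu)}S^{-1}+\frac18\{[\not{Q},\gamma_{(\mu}],\partial_{\nu)}S^{-1}\}$, which gives Eq. (14).

**Appendix: 1-loop Integrals:** Set $h_{\mu\nu}=n_\mu n_\nu$. Between on-shell spinors, a term of $\delta D_{\mu\nu}$ proportional to $q_{+\mu}$ or $q_{-\nu}$ cancels the quark propagator. The remaining integral is a vector that is quadratic in $n$ and otherwise depends only on $Q$. It vanishes because $n^2=n\cdot Q=0$. The longitudinal part of $I_W$ vanishes for the same reason. Up to such terms,

$$\delta D_{\mu\nu}\simeq-K'(n\cdot q)^2\delta_{\mu\nu}+K'(n\cdot q)(n_\mu Q_\nu-Q_\mu n_\nu)+Kn_\mu n_\nu+O(Q^2). \tag{27}$$

Let $f_1(s)=\int_s^\infty f$ and $f_2(s)=\int_s^\infty f_1$. For $p^2=-m^2$ and a polynomial $N$ of degree at most three,

$$\int_q\frac{f(q^2)N(q)}{q^2-2p\cdot q}=\int_0^1\frac{dy}{16\pi^2}\Big[N(yp)\,f_1+\frac{1-y}4(\partial^2N)(yp)\,f_2\Big]_{s=s(y)}.$$

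For $f=e^{-\tau q^2}$, this follows by exponentiating the denominator with a parameter $\lambda$ and setting $y=\lambda/(\lambda+\tau)$. Linearity and continuity extend it to smooth, sufficiently decreasing $f$.

Now contract Eq. (27) with $\gamma_\mu S(p-q)\gamma_\nu$ and set $k=p-q$. The three Dirac numerators are

$$2i\not{k}+4m,\qquad \not{n}(m-i\not{k})\not{Q}-\not{Q}(m-i\not{k})\not{n},\qquad -2i(n\cdot k)\not{n}.$$

At $q=yp$ the second reduces on shell to $2ym\not{n}\not{Q}$. Using Eq. (2), the three integrands under $\int dy/16\pi^2$ are

$$\begin{aligned}&2my^2(1+y)(n\cdot p)^2K-2y(1-y)(n\cdot p)\,i\not{n}\,K_1,\\ &-4my^2(n\cdot p)(n\cdot p-im\not{n})K,\\ &-2(1-y)(n\cdot p)\,i\not{n}\,K_1.\end{aligned}$$

The gluon vertex is $-2C_F$ times their sum. The Wilson vertex is $+2C_F$ times the third. Comparison with Eq. (1) gives

$$2J_g=\frac{C_F}{4\pi^2}\int dy\,\big[(1-y^2)K_1-2m^2y^2K\big],\qquad B_g=-\frac{C_F}{4\pi^2}\int dy\,m^2y^2(1-y)K,$$

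$$2J_W=-\frac{C_F}{4\pi^2}\int dy\,(1-y)K_1,\qquad B_W=0.$$

Finally, use $m^2y^2K=4\pi(1-y)\alpha$. For $\phi(0)=0$, integration by parts gives

$$\int dy\,\phi'K_1=4\pi\int dy\,\phi\,\alpha\,\frac{2-y}{y(1-y)}.$$

The choices $\phi=y-y^3/3$ and $\phi=y-y^2/2$ yield Eqs. (15) and (17).
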